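# OPTIMAL LEARNING RATES FOR PLUG-IN CLASSIFIERS OVER THE WHOLE PARAMETER RANGE

Claude

*Autonomous unpublished manuscript*

For a $\beta$-Hölder regression function on $\mathbf R^d$, a margin exponent $\alpha$ and a design satisfying the strong density assumption, Audibert and Tsybakov constructed a plug-in classifier with excess risk $O(n^{-\beta(1+\alpha)/(2\beta+d)})$. They proved this rate optimal when $\alpha\beta\le d$, a range containing no rate faster than $n^{-1}$. We find the minimax rate for all $\alpha$, $\beta$ and $d$. For $d\ge2$ their rate is optimal exactly when $\alpha(1\wedge\beta)\le d$, which includes super-fast rates. For $d=1$ and $1/\beta<\alpha\le1$, the exponent $\alpha$ must be replaced by $1/\lfloor1/\alpha\rfloor$. In all remaining cases the minimax risk is exponentially small. We also find the rate for every fixed design with density bounded above and below on a convex body. In the plane it depends on the shape of the body.

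**1. Introduction.** Suppose that we observe $n$ independent copies of a pair $(X,Y)$ with law $P$ on $\mathbf R^d\times\{0,1\}$. Write $P_X$ for the law of $X$, which we call the design, and put
$$\eta(x)=P(Y=1\mid X=x),\qquad g=\eta-1/2 .$$
The rule $f^*=\mathbb 1_{\{g\ge0\}}$ has the smallest probability of error. A classifier $\hat f_n$ built from the sample exceeds this probability on average by
$$\mathcal E(\hat f_n)=2\,\mathbf E\int|g|\,\mathbb 1_{\{\hat f_n\ne f^*\}}\,dP_X. \tag{1.1}$$
The minimax risk over a class $\mathcal P$ is $\mathcal R_n(\mathcal P)=\inf_{\hat f_n}\sup_{P\in\mathcal P}\mathcal E(\hat f_n)$. Its order depends on the smoothness of $\eta$ and on the following margin condition, which goes back to [8, 11].

ASSUMPTION (MA). For all $t>0$, $P_X(0<|g|\le t)\le C_0t^\alpha$.

Audibert and Tsybakov [1] studied the class $\mathcal P_\Sigma$ of laws that satisfy (MA), have a $\beta$-Hölder regression function, and have a design density bounded above and below on a regular support. Using a local polynomial plug-in rule, they showed that
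$$\mathcal R_n(\mathcal P_\Sigma)\le C\delta_n^{1+\alpha},\qquad \delta_n=n^{-\beta/(2\beta+d)}, \tag{1.2}$$
and they proved a matching lower bound for $\alpha\beta\le d$. The rate (1.2) is *super-fast*, that is, faster than $n^{-1}$, when $(\alpha-1)\beta>d$. So none of the super-fast rates is covered by their lower bound.

The restriction $\alpha\beta\le d$ has persisted in later work. It appears in the lower bound of Kpotufe, Yuan and Zhao [6]. It also appears in the recent work of Zhang, Peng and Yang [12], whose results give the rate $\delta_n^{1+\alpha}$ for designs supported on the whole cube when $\alpha\beta\le d$ and $\alpha(1\wedge\beta)\le1$. Locatelli, Carpentier and Kpotufe [7] obtained a lower bound for $\alpha=1$ and arbitrary $\beta$, but for active learning, where the rate is different. For $\alpha\beta>d$ there are qualitative results describing when $\eta$ can hit or cross the level $1/2$; see [2, Proposition 3.4] and [10, Proposition 2.1]. To our knowledge, the minimax rate in this range has not been determined.

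The purpose of this paper is to determine it. Theorem 3.3 states that
$$\mathcal R_n(\mathcal P_\Sigma)\asymp\begin{cases}\delta_n^{1+\alpha},&\text{if }\alpha\beta\le d,\text{ or if }d\ge2\text{ and }\alpha\le d,\\[2pt] \delta_n^{1+1/\lfloor1/\alpha\rfloor},&\text{if }d=1\text{ and }1/\beta<\alpha\le1,\end{cases} \tag{1.3}$$
and that $\log(1/\mathcal R_n(\mathcal P_\Sigma))\asymp n$ in all other cases. Theorem 4.1 gives the rate when the design is fixed on a convex body.

The upper bounds come from the fact that (MA) improves itself when $\alpha\beta>d$: some derivative of $g$ of order at most $d/\alpha$ must stay away from zero. The lower bounds need a new construction, since for $\alpha\beta>d$ a single bump of width $h$ and height $h^\beta$ already violates (MA) as $h\to0$. We perturb instead a polynomial that is small on a thin slab near a tip of the support. The boundary of the support is also used in [2], to produce functions hitting $1/2$. To keep (MA) valid below the scale of the perturbation, we either shift the function at random and apply the Hardy–Littlewood maximal inequality, or remove part of the slab from the support.

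**2. Notation and definitions.** Throughout, $\alpha,\beta,L>0$. The letters $c,C$ denote positive constants that do not depend on $n$ or $P$, unless we say otherwise. We write $\lambda$ for Lebesgue measure and $\mathcal B(x,r)$ for a closed Euclidean ball. Unlike in [1], $\lfloor\cdot\rfloor$ is the ordinary integer part. The largest integer strictly below $\beta$ is denoted by $\ell$.

Let $T_xg$ be the Taylor polynomial of $g$ of degree $\ell$ at $x$. The Hölder class $\Sigma(\beta,L)$ consists of the $g\in C^\ell(\mathbf R^d)$ with $|g(y)-T_xg(y)|\le L\|y-x\|^\beta$ for all $x,y$. We also use the norm
$$\|g\|_{\beta,B}=\max_{|s|\le\ell}\sup_B|D^sg|+\max_{|s|=\ell}\sup_{x\ne y\in B}\frac{|D^sg(x)-D^sg(y)|}{\|x-y\|^{\beta-\ell}},$$
omitting $B$ when $B=\mathbf R^d$. By Taylor's formula, $g\in\Sigma(\beta,C\|g\|_\beta)$.

A set $A$ is *$(c_0,r_0)$-regular* if $\lambda(A\cap\mathcal B(x,r))\ge c_0\lambda(\mathcal B(x,r))$ for all $x\in A$ and $0<r\le r_0$.

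DEFINITION 2.1. Fix positive constants $C_0,c_0,r_0,\mu_{\min}<\mu_{\max}$ and a compact set $\mathcal C$. A law $P$ belongs to $\mathcal P_\Sigma$ if:

(i) (MA) holds;

(ii) $\eta\in\Sigma(\beta,L)$;

(iii) $P_X$ has a compact $(c_0,r_0)$-regular support $A\subset\mathcal C$, and a density with values in $[\mu_{\min},\mu_{\max}]$ on $A$.

Condition (iii) is the strong density assumption. We use two results of [1], both valid under (ii) and (iii). First, by Theorem 3.2 there, the local polynomial estimator $\hat\eta_n^*$ with bandwidth $n^{-1/(2\beta+d)}$ satisfies
$$\mathbf P(|\hat\eta_n^*(x)-\eta(x)|\ge t)\le Ce^{-ct^2/\delta_n^2}$$
for all $t>0$ and $P_X$-almost all $x$. Let $\hat f_n^*=\mathbb 1_{\{\hat\eta_n^*\ge1/2\}}$. Suppose that $P_X(0<|g|\le t)\le C\omega(t)$ for all $t>0$, where $\omega(2t)\le C\omega(t)$. Splitting (1.1) dyadically, as in [1, Lemma 3.1], gives
$$\mathcal E(\hat f_n^*)\le C\sum_{j\ge0}2^j\delta_n\,\omega(2^j\delta_n)e^{-c4^j}\le C\delta_n\,\omega(\delta_n). \tag{2.1}$$
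Second, if $P_X(0<|g|\le t_0)=0$ for a fixed $t_0>0$, the same rule with a suitable fixed bandwidth has excess risk at most $Ce^{-cn}$ [1, Proposition 3.7].

We also need two classical inequalities. If $p$ is a polynomial of degree at most $\ell$, $B$ is a ball, and $E\subset B$ has $\lambda(E)\ge\varepsilon\lambda(B)$, then by the Remez inequality [3]
$$\sup_B|p|\le C(\varepsilon,\ell,d)\sup_E|p|. \tag{2.2}$$
If $k\ge1$ and $\psi\in C^k(I)$ satisfies $|\psi^{(k)}|\ge b>0$ on an interval $I$, then (see [4])
$$\lambda\{x\in I:|\psi(x)|\le t\}\le C(k)\,(t/b)^{1/k}. \tag{2.3}$$

LEMMA 2.1. *For each ball $B\supset\mathcal C$, the norm $\|g\|_{\beta,B}$ is bounded uniformly over $\mathcal P_\Sigma$.*

PROOF. Take $x\in A$. On $A\cap\mathcal B(x,r_0)$ we have $|T_xg|\le1/2+Lr_0^\beta$, so the coefficients of $T_xg$ are bounded by (2.2). Hence $g$ is uniformly bounded on bounded sets. For $y\in B$, the polynomial $T_yg$ is therefore bounded on $\mathcal B(y,1)$, which bounds the derivatives of $g$ at $y$. Finally, if $r=\|y-y'\|$, then $|T_yg-T_{y'}g|\le Cr^\beta$ on $\mathcal B(y,r)$. The coefficients of degree $\ell$ of this difference are thus $O(r^{\beta-\ell})$. □

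**3. Optimal rates under the strong density assumption.** We begin with the fact behind the new upper bounds. Put $N_k(x)=\max_{|s|\le k}|D^sg(x)|$.

LEMMA 3.1. *Let $\alpha\beta>d$ and $k=\lfloor d/\alpha\rfloor$, so that $k\le\ell$. There is $\kappa>0$ such that $N_k(x)\ge\kappa$ for all $P\in\mathcal P_\Sigma$ and all $x\in A$ with $g(x)\ne0$.*

PROOF. Since (MA) ignores the zero set of $g$, we first show that this set does not crowd out the rest of $A$ near $x$. The function
$$F(r)=\lambda(A\cap\mathcal B(x,r)\cap\{g\ne0\})/\lambda(\mathcal B(x,r))$$
is continuous, and $F(r)\ge c_0$ for small $r$ because $g(x)\neq0$.

Suppose that $F(r)=c_0/2$ for some $r\le r_0$. Then $g$ vanishes on a fraction at least $c_0/2$ of $\mathcal B(x,r)$, and there $|T_xg|\le Lr^\beta$. By (2.2), $|g|\le Cr^\beta$ on the whole ball. Now (MA) gives $r^d\le Cr^{\alpha\beta}$, so $r\ge c$. Consequently there is a constant $r_1\in(0,1]$ such that $F(r)\ge c_0/2$ for all $r\le r_1$.

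Let $\gamma=\beta\wedge(k+1)$, and note that $\gamma>d/\alpha$. By Lemma 2.1, $|g|\le C(N_k(x)+r^\gamma)$ on $\mathcal B(x,r)$ for $r\le r_1$. Applying (MA) again yields
$$cr^{d/\alpha}\le N_k(x)+r^\gamma,\qquad 0<r\le r_1.$$
It remains to fix $r$ so small that $r^\gamma\le cr^{d/\alpha}/2$. □

Define the effective margin exponent
$$\alpha^*=\begin{cases}1/\lfloor1/\alpha\rfloor,&\text{if }d=1\text{ and }1/\beta<\alpha\le1,\\ \alpha,&\text{otherwise.}\end{cases}$$

PROPOSITION 3.2. *Uniformly over $\mathcal P_\Sigma$, we have $P_X(0<|g|\le t)\le Ct^{\alpha^*}$ for all $t>0$. If $\alpha(1\wedge\beta)>d$, then $P_X(0<|g|\le t_0)=0$ for a constant $t_0>0$.*

PROOF. The second assertion is Lemma 3.1 with $k=0$. For the first, we may assume that $d=1$ and $1/\beta<\alpha\le1$, so that $k=\lfloor1/\alpha\rfloor\ge1$. By Lemma 2.1, $\mathcal C$ is covered by a bounded number of intervals on which each of $g,g',\dots,g^{(k)}$ varies by at most $\kappa/2$. If such an interval meets $A\cap\{g\ne0\}$, then $|g^{(j)}|\ge\kappa/2$ throughout it for some $j\le k$. For $t<1\wedge(\kappa/2)$, its intersection with $\{|g|\le t\}$ is empty if $j=0$. Otherwise it has length at most $Ct^{1/j}\le Ct^{1/k}$, by (2.3). For larger $t$ the bound is trivial. □

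For the lower bounds, the constants defining the class must not make it trivial. We assume that
$$[0,1]^d\subset\mathcal C,\quad\mu_{\min}\le1<\mu_{\max},\quad r_0\le1,\quad c_0\le c_*,\quad C_0\ge C_*, \tag{3.1}$$
where $c_*>0$ depends only on $d$, and $C_*$ only on $\alpha,\beta,d,L$.

THEOREM 3.3. *Let $d\ge1$ and $\alpha,\beta,L>0$, and assume (3.1).*

(i) *If $\alpha(1\wedge\beta)\le d$, then*
$$\mathcal R_n(\mathcal P_\Sigma)\asymp n^{-\beta(1+\alpha^*)/(2\beta+d)},$$
*and this rate is attained by $\hat f_n^*$.*

(ii) *If $\alpha(1\wedge\beta)>d$, then $2^{-n-2}\le\mathcal R_n(\mathcal P_\Sigma)\le Ce^{-cn}$.*

*The upper bounds hold without (3.1).*

The upper bounds follow from Proposition 3.2, (2.1) and [1, Proposition 3.7]. The lower bounds are proved in Section 6.2.

In particular, the minimax rate is a power of $n$ faster than $n^{-1}$ exactly when $1+d/\beta<\alpha\le d$, and then (1.2) is sharp. In dimension one, (1.2) can be far from sharp. For $\beta=2$ and $\alpha=0.6$ it gives $n^{-0.64}$, while the minimax rate is $n^{-0.8}$.

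REMARK 3.1. Some condition like (3.1) is necessary. For instance, let $\alpha\beta>d$ and $C_0\le1$. The proof of Lemma 3.1 shows that $P_X(g\ne0)$ is either zero or at least a constant independent of $C_0$. But (MA) bounds this probability by $C_02^{-\alpha}$. So for small $C_0$ the minimax risk is zero.

**4. Optimal rates for a fixed design.** The least favorable supports in Theorem 3.3 may have holes that depend on $n$. We now fix a convex body $A$, that is, a compact convex set with nonempty interior. We also fix a design $P_X$ on $A$ with density in $[\mu_{\min},\mu_{\max}]$. Let $\mathcal P_\Sigma(P_X)$ be the class of laws with this marginal that satisfy (i) and (ii) of Definition 2.1. Convex bodies are regular, so $\mathcal P_\Sigma(P_X)\subset\mathcal P_\Sigma$ for suitable constants.

DEFINITION 4.1. The body $A$ is *$q$-pointed* if there is a nonconstant affine function $u$ with $\min_Au=0$ and $\lambda(A\cap\{u\le r\})\le Cr^q$ for all $r>0$.

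A $q$-pointed body is $q'$-pointed for $0<q'\le q$. Every convex body is $(d+1)/2$-pointed: take the tangent hyperplane at a point where $A$ touches a ball containing it. Polytopes are $d$-pointed, whereas a disc in the plane is $q$-pointed only for $q\le3/2$.

We call the case *exceptional* if
$$d=2,\qquad \tfrac12+\tfrac1\beta<\alpha<1,\qquad A\text{ is not }2\alpha\text{-pointed}. \tag{4.1}$$
This forces $\beta>2$ and $\alpha>3/4$.

THEOREM 4.1. *Let $C_0$ be large enough, depending on $\alpha,\beta,L$ and $P_X$. Let $n\ge2$ and write $\mathcal R_n=\mathcal R_n(\mathcal P_\Sigma(P_X))$.*

(i) *If $\alpha(1\wedge\beta)\le1$ and the case is not exceptional, then $\mathcal R_n\asymp\delta_n^{1+\alpha^*}$.*

(ii) *In the exceptional case,*
$$\mathcal R_n\asymp\begin{cases}\delta_n^{11/6},&\text{if }\alpha\le5/6,\\ \delta_n^2\log n,&\text{if }\alpha>5/6.\end{cases}$$

(iii) *If $\alpha(1\wedge\beta)>1$, then $2^{-n-2}\le\mathcal R_n\le e^{-cn}$.*

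*The rates in* (i) *and* (ii) *are attained by $\hat f_n^*$, and the upper bound in* (iii) *by the majority label.*

The proof is given in Sections 6.1 and 6.3.

For the uniform design on $[0,1]^d$ with $d\ge2$, the rate (1.2) is thus optimal exactly when $\alpha(1\wedge\beta)\le1$, with no condition on $\alpha\beta$. For $d=2$, $\beta=6$ and $\alpha=0.9$, the minimax rate is $n^{-57/70}$ on a square and $n^{-6/7}\log n$ on a disc.

The two rates in (ii) come from the cusp $x_1^2+x_2^3$ and the saddle $x_1x_2$. Their upper bound is related to the stability theorems for oscillatory integrals and sublevel sets of analytic functions of two variables [5, 9]. We prove it directly, because here the smoothness is finite and the boundary matters. Part (iii) is a simple consequence of the impossibility of crossing $1/2$, observed in [1, 10] and also noted in [12].

**5. Reduction lemmas.** This section collects the tools for the lower bounds. Since $\mathcal R_n$ is nonincreasing in $n$, it suffices to prove the polynomial lower bounds for large $n$. Let $h$ be the largest power of $2$ not exceeding $n^{-1/(2\beta+d)}$, and put $\delta=h^\beta$. Then $\delta\asymp\delta_n$ and $nh^d\delta^2\le1$.

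We start with a form of Assouad's lemma.

LEMMA 5.1. *Fix $P_X$ and a finite set $J$. For $\sigma\in\{-1,1\}^J$, let $P_\sigma$ have regression function $1/2+g_\sigma$, where*
$$g_\sigma=g_0+\sum_{j\in J}\sigma_jb_j,\qquad|g_\sigma|\le\frac14,\qquad n\int b_j^2\,dP_X\le\frac1{50}.$$
*Let $E$ be a disjoint union of sets $E_j$ such that $\sigma_jg_\sigma\ge\varepsilon>0$ on $E_j$ for all $\sigma$. Given a classifier $\hat f_n$, put $W(\sigma)=\mathbf E_\sigma P_X(E\cap\{\hat f_n\ne f_\sigma^*\})$. Then the average of $W$ over $\sigma$ is at least $P_X(E)/4$, and the excess risk under $P_\sigma$ is at least $2\varepsilon W(\sigma)$.*

PROOF. Let $\sigma,\sigma'$ differ only at $j$. The Kullback–Leibler divergence between the two laws of the sample is at most $n\int(2b_j)^2/(3/16)\,dP_X\le1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. At each $x\in E_j$ the two Bayes labels differ, so the two error probabilities add up to at least $1/2$. Integrate over $E_j$, average over $\sigma$, and sum over $j$. The last assertion follows from (1.1). □

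Fix a smooth $\phi:\mathbf R^d\to[0,1]$ equal to $1$ on $[0,1]^d$ and supported in $(-1/2,3/2)^d$. For $j\in\mathbf Z^d$, define the cell $Q_j=h(j+[0,1]^d)$ and the function $\phi_j(x)=\phi(x/h-j)$. If $J$ is a finite subset of one of the $2^d$ cosets of $2\mathbf Z^d$, then the $\phi_j$, $j\in J$, have disjoint supports. Hence $\Phi_\sigma=\delta\sum_{j\in J}\sigma_j\phi_j$ satisfies
$$|\Phi_\sigma|\le\delta,\qquad\Phi_\sigma=\sigma_j\delta\ \text{ on }Q_j,\qquad\|\Phi_\sigma\|_\beta\le C. \tag{5.1}$$
Moreover, $n\int(\delta\phi_j)^2dP_X\le2^d\mu_{\max}$.

All our hypotheses carry a constant factor $a>0$. It is chosen so small, independently of $n$ and $C_0$, that $g_\sigma\in\Sigma(\beta,L)$ and the displayed conditions of Lemma 5.1 hold.

The next lemma shows that, for $\alpha\le1$, the margin condition only has to be checked above the scale $\delta$.

LEMMA 5.2. *Let $\alpha\le1$, let $P_X$ be as in Section 4, and fix $M\ge1$. Suppose that a function $G$, which may depend on $n$, satisfies*
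$$\|G\|_\beta\le M,\qquad P_X(|G|\le t)\le Mt^\alpha\quad\text{for }\delta\le t\le1. \tag{5.2}$$
*If $C_0$ exceeds a constant depending only on $M,\alpha,\beta,d,L,\mu_{\max}$, then*
$$\mathcal R_n(\mathcal P_\Sigma(P_X))\ge c\,\delta\,P_X(|G|\le\delta).$$

PROOF. Put $E_j=Q_j\cap\{|G|\le\delta\}$. Choose a finite $J$ within one coset so that $E=\bigcup_{j\in J}E_j$ has $P_X(E)\ge2^{-d}P_X(|G|\le\delta)$. For $\tau\in[-\delta,\delta]$, define
$$H_\sigma=G+3\Phi_\sigma,\qquad g_{\sigma,\tau}=a(H_\sigma-\tau).$$
On $E_j$ we have $\sigma_jg_{\sigma,\tau}\ge a\delta$, so Lemma 5.1 applies for each $\tau$.

We now check (MA) for most pairs $(\sigma,\tau)$. The bound in (5.2) holds trivially for $t>1$. Hence, for $t\ge\delta$,
$$P_X(|H_\sigma-\tau|\le t)\le P_X(|G|\le5t)\le5Mt^\alpha.$$
For smaller $t$, let $\nu_\sigma$ be the restriction to $[-2\delta,2\delta]$ of the law of $H_\sigma(X)$. Its mass is at most $P_X(|G|\le5\delta)\le5M\delta^\alpha$. The Hardy–Littlewood inequality states that
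$$\lambda\Big\{\tau:\sup_{t>0}\frac{\nu_\sigma([\tau-t,\tau+t])}{2t}>\Lambda\Big\}\le\frac{3\nu_\sigma(\mathbf R)}{\Lambda}.$$
Take $\Lambda=60M\delta^{\alpha-1}$, so that the right side is at most $\delta/4$. Call $(\sigma,\tau)$ *good* if $\tau$ lies outside the set on the left. For a good pair and $t<\delta$,
$$P_X(|H_\sigma-\tau|\le t)\le120M\delta^{\alpha-1}t\le120Mt^\alpha,$$
since $\alpha\le1$. Thus good pairs give laws in $\mathcal P_\Sigma(P_X)$ as soon as $C_0\ge120Ma^{-\alpha}$.

Draw $\sigma$ and $\tau$ independently and uniformly. The pair is good with probability at least $7/8$. The quantity $W$ of Lemma 5.1 is at most $P_X(E)$ and has mean at least $P_X(E)/4$. So some good pair has $W\ge P_X(E)/8$, and its excess risk is at least $a\delta P_X(E)/4$. □

A prior that satisfies the margin condition only with high probability is also used in [6], with a different randomization.

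LEMMA 5.3. *Let $A$ be $q$-pointed, with affine function $u$, and let $1\le p\le q$. For every small $w>0$ there is $\theta\in u(A)$ such that $V(r)=\lambda(A\cap\{|u-\theta|\le r\})$ satisfies*
$$V(w)\ge cw^p,\qquad V(r)\le Cr^p\quad\text{for all }r\ge w.$$

PROOF. For $p=1$, take a fixed $\theta$ in the interior of $u(A)$. Let $p>1$, which forces $d\ge2$, and let $S$ be the density of the image of $\lambda|_A$ under $u$. By the Brunn–Minkowski inequality, $S^{1/(d-1)}$ is concave on $u(A)$. So $S$ is continuous in the interior of $u(A)$, and $S(v)/v^{d-1}$ is nonincreasing for $v>0$. It follows that $vS(v)\le C\int_{v/2}^vS\le Cv^p$.

For small $w$ there is therefore a smallest $\theta>0$ with $S(\theta)=w^{p-1}$, and $\theta\ge cw$. The monotonicity of $S(v)/v^{d-1}$ and the minimality of $\theta$ give
$$S\ge2^{1-d}w^{p-1}\ \text{ on }[\theta/2,\theta],\qquad S\le2^{d-1}w^{p-1}\ \text{ on }(0,2\theta].$$
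The first inequality yields $V(w)\ge cw^p$. The second yields $V(r)\le2^dr^p$ for $w\le r\le\theta$. For $r>\theta$, we have $V(r)\le\lambda(A\cap\{u\le2r\})\le Cr^p$. □

**6. Proofs.** Functions $G$ given below by a formula are multiplied by a fixed smooth compactly supported function equal to $1$ on the support of the design. Their norms $\|G\|_\beta$ are then bounded uniformly in $n$.

6.1. *Proof of the lower bounds in Theorem 4.1.* We place the origin in the interior of $A$.

*Exponential bound.* The functions $\eta\equiv1/4$ and $\eta\equiv3/4$ satisfy (MA) if $C_0\ge4^\alpha$. Given $X_1,\dots,X_n$, each of the $2^n$ label sequences has probability at least $4^{-n}$ under both laws. So at each point the two error probabilities add up to at least $2^{-n}$. By (1.1), one of the two excess risks is at least $2^{-n-2}$.

*The case $\alpha\beta\le1$.* We use bumps that vanish to order exactly $\beta$, as in [10]. The function $b(x)=(1-\|x\|^2)_+^\beta$ has $\|b\|_\beta<\infty$, and
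$$\lambda(0<b\le t)\le C(t\wedge1)^{1/\beta}\le Ct^\alpha.$$
Let $m=\lceil\delta^\alpha h^{-d}\rceil$. As $\alpha\beta\le d$, we have $mh^d\asymp\delta^\alpha\to0$, so $A$ contains $m$ disjoint balls $\mathcal B(z_j,h)$. Put $g_\sigma(x)=a\delta\sum_j\sigma_jb((x-z_j)/h)$. Then
$$P_X(0<|g_\sigma|\le t)\le Cmh^d\big(t/(a\delta)\big)^\alpha\le C(t/a)^\alpha.$$
Lemma 5.1 with $E_j=\mathcal B(z_j,h/2)$ gives $\mathcal R_n\ge c\delta^{1+\alpha}$.

It remains to treat $1/\beta<\alpha\le1$. In each case we exhibit a function $G$ satisfying (5.2) and apply Lemma 5.2.

*The case $d=1$.* Take $G(x)=x^k$ with $k=\lfloor1/\alpha\rfloor$. Then $P_X(|G|\le t)\asymp t^{1/k}\le t^\alpha$ for $t\le1$, so $\mathcal R_n\ge c\delta^{1+\alpha^*}$.

*The nonexceptional case, $d\ge2$.* Let $k=\lceil1/\alpha\rceil$ and $p=k\alpha$, so that $1\le p<1+\alpha$. Suppose first that $A$ is $p$-pointed. Apply Lemma 5.3 with $w=\delta^{1/k}$ and take
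$$G=(u-\theta)^k.$$
Then (5.2) holds and $P_X(|G|\le\delta)\ge c\delta^\alpha$, whence $\mathcal R_n\ge c\delta^{1+\alpha}$.

This covers all $d\ge3$, since $p<2\le(d+1)/2$. For $d=2$ it covers $\alpha\le1/2$ and $\alpha=1$, since then $p\le3/2$. It also covers $1/2<\alpha<1$ when $A$ is $2\alpha$-pointed, since then $p=2\alpha$.

The only remaining nonexceptional case is $d=2$ with $1/2<\alpha\le1/2+1/\beta$. Here take
$$G(x)=x_1^2+(|x_2|-\rho)_+^\beta,\qquad\rho=\delta^{\alpha-1/2}.$$
For $\delta\le t\le1$, the set $\{G\le t\}$ has area at most $4t^{1/2}(\rho+t^{1/\beta})\le8t^\alpha$. The set $\{G\le\delta\}$ contains the rectangle $\{|x_1|\le\delta^{1/2},|x_2|\le\rho\}$, which lies in $A$ for large $n$ and has area $4\delta^\alpha$. Again $\mathcal R_n\ge c\delta^{1+\alpha}$.

*The exceptional case.* If $\alpha\le5/6$, take $G=x_1^2+x_2^3$. The section of $\{|G|\le t\}$ at a given $x_2$ has length at most $Ct(t+|x_2|^3)^{-1/2}$, whose integral is $Ct^{5/6}$. Conversely, the set contains a rectangle centered at $0$ with sides of order $t^{1/2}$ and $t^{1/3}$. So $P_X(|G|\le t)\asymp t^{5/6}$ for $t\le1$, and $\mathcal R_n\ge c\delta^{11/6}$.

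If $5/6<\alpha<1$, take $G=x_1x_2$. Then $P_X(|G|\le t)\asymp t\log(e/t)\le Ct^\alpha$ for $t\le1$, and $\mathcal R_n\ge c\delta^2\log n$. □

6.2. *Proof of the lower bounds in Theorem 3.3.* All designs in this proof are uniform on sets of the following kind.

LEMMA 6.1. *Let $A\subset[0,1]^d$ be a union of closed dyadic cubes of side $w$. If every point of $[0,1]^d$ is within distance $Kw$ of $A$, then $A$ is $(c,1)$-regular with $c=c(K,d)$.*

PROOF. Put $R=(K+\sqrt d)w$. Every ball of radius $R$ centered in $[0,1]^d$ contains one of the cubes of $A$. Let $x\in A$ and $r\le1$. If $r\le4R$, then $A\cap\mathcal B(x,r)$ contains a cube of side $w\wedge(r/\sqrt d)\ge cr$. If $r>4R$, then $[0,1]^d\cap\mathcal B(x,r/2)$ contains at least $c(r/R)^d$ points at mutual distances at least $3R$. The balls of radius $R$ around these points are disjoint and lie in $\mathcal B(x,r)$. Each contains a part of $A$ of volume $w^d$. □

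We will have $K\le20d$, which fixes $c_*$. We will also have $\lambda(A)\to1$, so that for large $n$ the uniform density on $A$ lies between $1$ and $2\wedge\mu_{\max}$.

The uniform design on $[0,1]^d$ is admissible, and the cube is never exceptional. Hence Section 6.1 proves part (ii), and also part (i) for $\alpha\le1$. Two cases remain.

*The case $\alpha\beta\le d$.* We recall the construction of [1] in order to verify it under (3.1). Choose $m=\lceil\delta^\alpha h^{-d}\rceil$ cells $Q_j\subset[0,1]^d$ with $j\in2\mathbf Z^d$. Let $A$ be the union of these cells and of all cells in $[0,1]^d$ that touch none of them. Lemma 6.1 applies with $w=h$ and $K=\sqrt d$, and $1-\lambda(A)\le3^dmh^d\to0$. Put $g_\sigma=a\Phi_\sigma$. On $A$, the function $|g_\sigma|$ equals $a\delta$ on a set of measure $mh^d\asymp\delta^\alpha$ and vanishes elsewhere. So (MA) holds, and Lemma 5.1 gives $\mathcal R_n\ge c\delta^{1+\alpha}$.

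*The case $\beta>1$ and $1<\alpha\le d$.* Here $d\ge2$. Put
$$G(x)=x_1+\dots+x_d-\theta,\qquad\theta=\delta^{(\alpha-1)/(d-1)}.$$
Under Lebesgue measure on the cube, $x_1+\dots+x_d$ has density at most $v^{d-1}/(d-1)!$ at $v\ge0$, with equality for $v\le1$. Let $V(t)=\lambda([0,1]^d\cap\{|G|\le t\})$. Since $\theta\to0$, for large $n$ we get
$$V(\delta)\ge c\delta\theta^{d-1}=c\delta^\alpha,\qquad V(t)\le2t(\theta+t)^{d-1}\le Ct^\alpha\quad(\delta\le t\le1). \tag{6.1}$$
The bound $V(t)\le Ct^\alpha$ is trivial for $t>1$.

Let $w$ be the largest power of $2$ not exceeding $\delta/d$, and divide $[0,1]^d$ into dyadic cubes of side $w$. Since $w\le h$, each of these cubes lies in a cell $Q_j$. On each of them $G$ varies by at most $\delta$. We select two families of cubes.

- By (6.1), the cubes that meet $\{|G|\le\delta\}$ have total volume at least $c\delta^\alpha$. Choose a coset of $2\mathbf Z^d$ whose cells contain at least a fraction $2^{-d}$ of this volume. The cubes meeting $\{|G|\le\delta\}$ that lie in these cells are called *inner*. On them $|G|\le2\delta$.
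- A cube is called *outer* if $|G|\ge4\delta$ throughout it.

Let $A$ be the union of the inner and outer cubes. Every point of $[0,1]^d$ with $|G|\ge5\delta$ lies in an outer cube, so $1-\lambda(A)\le V(5\delta)\to0$. From any other point, move toward $(1,\dots,1)$, where $G\ge1$. Along the way $G$ increases at rate at least $1$, so it reaches $5\delta$ within distance $10\delta\le20dw$. Thus Lemma 6.1 applies with $K=20d$.

Let $J$ index the cells of the chosen coset that lie in $[0,1]^d$, and put
$$g_\sigma=a(G+3\Phi_\sigma).$$
By (5.1), $\sigma_jg_\sigma\ge a\delta$ on the inner cubes in $Q_j$, and $|g_\sigma|\ge a\delta$ on the outer cubes. Hence $P_X(|g_\sigma|\le t)=0$ for $t<a\delta$. For $t\ge a\delta$, (6.1) gives
$$P_X(|g_\sigma|\le t)\le2V(4t/a)\le C(t/a)^\alpha.$$
So all these laws belong to $\mathcal P_\Sigma$. Apply Lemma 5.1 with $E_j$ the union of the inner cubes in $Q_j$ and $\varepsilon=a\delta$. This gives $\mathcal R_n\ge c\delta^{1+\alpha}$. □

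6.3. *Proof of the upper bounds in Theorem 4.1.* Part (i) follows from Proposition 3.2 and (2.1).

*Part* (iii). Let $\gamma=1\wedge\beta$, and suppose that $g(x_0)>0$ for some $x_0\in A$. We claim that $g>0$ almost everywhere on $A$. Otherwise the rays from $x_0$ that meet $A\cap\{g\le0\}$ form a set of directions of positive measure. On each such ray, the first zero of $g$ is at distance at least some $r_1>0$ from $x_0$. As $g$ is $\gamma$-Hölder on $A$, for small $t$ this zero is preceded by a segment in $A$ of length $ct^{1/\gamma}$ on which $0<g\le t$. Polar coordinates give $P_X(0<g\le t)\ge c't^{1/\gamma}$, where $c'>0$ may depend on $P$. This contradicts (MA) as $t\to0$.

The same argument applies to $-g$. So either $g\equiv0$ on $A$, and every classifier has zero excess risk, or $g$ has a constant strict sign almost everywhere. In the second case define $t_0$ by $C_0t_0^\alpha=1/2$. Then $|\mathbf EY-1/2|\ge t_0/2$. By Hoeffding's inequality, the majority label is wrong with probability at most $e^{-nt_0^2/2}$.

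*Part* (ii). Assume (4.1), and put
$$m=\Big\lfloor\frac1{\alpha-1/2}\Big\rfloor,\qquad\gamma=\beta\wedge(m+1).$$
Thus $m=3$ if $\alpha\le5/6$, and $m=2$ otherwise. Moreover,
$$m\le\ell,\qquad2<\gamma\le4,\qquad2\alpha>1+2/\gamma. \tag{6.2}$$
Let $\omega(t)=t^{5/6}$ if $m=3$, and $\omega(t)=t\log(e+1/t)$ if $m=2$. By (2.1), it suffices to prove that
$$\lambda(A\cap\{|g|\le t\})\le C\omega(t),\qquad 0<t\le1, \tag{6.3}$$
uniformly over those $g$ in the class that do not vanish identically on $A$.

*Step 1: reduction to a local estimate.* We have $\alpha\beta>2$ and $\lfloor2/\alpha\rfloor=2$. By Lemma 3.1, $N_2\ge\kappa$ on the closure of $A\cap\{g\ne0\}$. On the rest of $A$ we have $N_2=0$, because $A$ is the closure of its interior. Since $N_2$ is continuous and $A$ is connected, $N_2\ge\kappa$ on all of $A$.

The gradient of a $C^1$ function vanishes almost everywhere on its zero set. Applying this to $g$ and to its first derivatives shows that $\lambda(A\cap\{g=0\})=0$.

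Fix a closed disc $B$ containing $A$ in its interior. By the above and Lemma 2.1, our functions lie in a set $\mathcal K$ defined by the conditions
$$\|g\|_{\beta,B}\le C,\qquad N_2\ge\kappa\ \text{ on }A,\qquad\lambda(A\cap\{|g|<t\})\le Ct^\alpha\ \text{ for all }t>0. \tag{6.4}$$
By the Arzelà–Ascoli theorem and Fatou's lemma, $\mathcal K$ is compact in $C^\ell(B)$.

It is therefore enough to find, for each $(g,z)\in\mathcal K\times A$, neighborhoods $\mathcal V$ of $g$ and $U$ of $z$ such that
$$\lambda(U\cap\{|\tilde g|\le t\})\le C\omega(t)\qquad\text{for }\tilde g\in\mathcal V,\ 0<t\le1. \tag{6.5}$$
A finite cover of $\mathcal K\times A$ then gives (6.3). From now on, constants may depend on $(g,z)$.

If $g(z)\ne0$, then (6.5) is trivial. If $\nabla g(z)\ne0$, it follows from (2.3) with $k=1$ and Fubini's theorem. Otherwise the Hessian of $g$ at $z$ is nonzero. Choose orthonormal coordinates $(x,y)$ centered at $z$ with $g_{xy}(0)=0$ and $g_{xx}(0)\ne0$.

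*Step 2: either $g_{yy}(0)\ne0$, or $m=3$ and $g_{yyy}(0)\ne0$.* Suppose not. Then Taylor's formula gives $|g|\le C(x^2+|y|^\gamma)$ near $0$. For $m=3$ we use here that $|x|y^2\le x^2+y^4$. So $|g|\le Cr^2$ on the rectangle
$$\Pi_r=\{|x|\le r,\ |y|\le r^{2/\gamma}\}.$$
By (6.4) and (6.2), as $r\to0$,
$$\lambda(A\cap\Pi_r)\le Cr^{2\alpha}=o(r^{1+2/\gamma}). \tag{6.6}$$

Shrinking a fixed disc in $A$ toward $z$ shows that $A\cap\mathcal B(z,r)$ contains a disc of radius $cr$. For small $r$ this disc lies in $\Pi_r$. Suppose that $A\cap\{|x|\le r\}$ is not contained in $\Pi_r$. By convexity, $A\cap\Pi_r$ then contains a point with $|y|=r^{2/\gamma}$. For small $r$, this point is at distance at least $r^{2/\gamma}/2$ from the center of the disc. The convex hull of the point and the disc lies in $A\cap\Pi_r$ and has area at least $cr^{1+2/\gamma}$, contrary to (6.6).

Hence $\lambda(A\cap\{|x|\le r\})\le Cr^{2\alpha}$ for all small $r$, and so for all $r$. Since $2\alpha>1$, the line $x=0$ misses the interior of $A$. Thus $A$ is $2\alpha$-pointed, with $u=x$ or $u=-x$. This contradicts (4.1).

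*Step 3: proof of (6.5).* Take a small rectangle $U=I\times I'$ around $0$ and a small neighborhood $\mathcal V$. They can be chosen so that, for $\tilde g\in\mathcal V$, we have $|\tilde g_{xx}|\asymp1$ on $U$, and $\tilde g_x(\cdot,y)$ has a unique zero $\xi(y)\in I$ for each $y\in I'$.

Put $\psi(y)=\tilde g(\xi(y),y)$. Evaluating all partial derivatives at $(\xi(y),y)$, we have
$$\xi'=-\tilde g_{xy}/\tilde g_{xx},\qquad\psi'=\tilde g_y,\qquad\psi''=\tilde g_{yy}+\tilde g_{xy}\xi',$$
and, if $m=3$,
$$\psi'''=\tilde g_{yyy}+3\tilde g_{xyy}\xi'+3\tilde g_{xxy}\xi'^2+\tilde g_{xxx}\xi'^3.$$
Since $g_{xy}(0)=0$, shrinking $U$ and $\mathcal V$ makes $\xi'$ uniformly small. By Step 2, we can then ensure that $|\psi^{(j)}|\ge c$ on $I'$ for some $j\in\{2,m\}$. Now (2.3) and the boundedness of $I'$ give
$$\lambda\{y\in I':|\psi(y)|\le v\}\le Cv^{1/m},\qquad v>0. \tag{6.7}$$

Next we show that, for each $y\in I'$,
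$$\lambda\{x\in I:|\tilde g(x,y)|\le t\}\le Ct\,(t+|\psi(y)|)^{-1/2}. \tag{6.8}$$
If $|\psi(y)|\le2t$, this is (2.3) with $k=2$. If $|\psi(y)|>2t$, then every $x$ in the set has $|\tilde g(x,y)-\psi(y)|\ge|\psi(y)|/2$, and hence $|x-\xi(y)|\ge c|\psi(y)|^{1/2}$. The last inequality defines at most two intervals, on which $|\tilde g_x|\ge c|\psi(y)|^{1/2}$. So (2.3) with $k=1$ gives (6.8).

Finally, integrate (6.8) over $y$, splitting dyadically according to the size of $t+|\psi(y)|$, which is bounded. By (6.7),
$$\lambda(U\cap\{|\tilde g|\le t\})\le Ct\sum_{i\ge0:\ 2^it\le C}(2^it)^{1/m-1/2}.$$
The right side is at most $Ct^{5/6}$ if $m=3$, and at most $Ct\log(e+1/t)$ if $m=2$. This proves (6.5) and the theorem. □
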